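\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}

\title{The Hitchin fibre over a double spectral curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Branco showed that the generic fibre of the $SL(2m,\C)$-Hitchin fibration containing $SU^*(2m)$-Higgs bundles is the union of a space of rank $2$ bundles and finitely many affine bundles, and that these strata give its irreducible components. We give a short proof. Once the nilpotent operator attached to a Higgs bundle in the fibre is prescribed, the Higgs bundle has only one local model, and the affine bundles record the ways of gluing it. The corresponding strata for the orthogonal and symplectic groups follow by taking fixed points of an involution.
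\end{abstract}

\section*{Introduction}

Let $\Sigma$ be a compact Riemann surface of genus $g\ge 2$ with canonical bundle $K$. Sending a Higgs bundle $(V,\Phi)$ on $\Sigma$ to the characteristic polynomial of $\Phi$ defines Hitchin's integrable system $h$, whose fibre over a smooth spectral curve is an abelian variety \cite{Hi2,BNR}. Higgs bundles for the real form $SU^*(2m)$ of $SL(2m,\C)$ avoid these fibres. As Hitchin and Schaposnik explained \cite{HS}, their characteristic polynomial is the square of a polynomial
\[
p(x)=x^m+a_2x^{m-2}+\dots+a_m,\qquad a_i\in H^0(\Sigma,K^i).
\]
The whole fibre $h^{-1}(p^2)$ was determined in Branco's thesis \cite[Theorem 0.2 and Chapter 3]{Br}. Our purpose is to give a simpler proof of that theorem.

Let $\pi:|K|\to\Sigma$ be the total space of $K$ and $\lambda$ the tautological section. Assume that the curve $S=\{p(\lambda)=0\}$ is smooth. Its genus is $g_S=m^2(g-1)+1$. The Prym variety $P$ is the kernel of $\Nm:\Pic^0(S)\to\Pic^0(\Sigma)$. For $1\le d\le g_S-1$ put
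\begin{gather*}
c=m(m-1)(g-1),\qquad \bar d=2(g_S-1-d),\\
Z_d=\{(D,L)\in S^{(\bar d)}\times\Pic^{c+d}(S)\mid L^2(D)\,\pi^*K^{1-2m}\in P\}.
\end{gather*}

\begin{mainthm}[Branco]\label{A}
The fibre of the $SL(2m,\C)$-Hitchin fibration over $p^2$ is a disjoint union of locally closed subvarieties
\[
h^{-1}(p^2)=N\sqcup\bigsqcup_{d=1}^{g_S-1}A_d
\]
with the following properties.
\begin{itemize}
\item $N$ is isomorphic to the moduli space of semi-stable rank $2$ bundles $E$ on $S$ with $\det\pi_*E\cong\cO_\Sigma$.
\item $A_d$ is an affine bundle on $Z_d$, modelled on a vector bundle $E_d$ with fibre $H^1(S,K_S^{-1}(D))$ at $(D,L)$.
\item $Z_d\to S^{(\bar d)}$ is a smooth fibration whose fibres are $2^{2g}$ disjoint copies of $P$. The space $Z_d$ is connected for $d<g_S-1$ and has $2^{2g}$ components for $d=g_S-1$.
\item All strata have pure dimension $(4m^2-1)(g-1)$. The irreducible components of $h^{-1}(p^2)$ are $N$ and the closures of the $A_d$, where each of the $2^{2g}$ connected components of $A_{g_S-1}$ is counted separately.
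\end{itemize}
\end{mainthm}

Like Branco, we filter $V$ by the kernel of $p(\Phi)$. In \cite{Br}, all extensions of the two graded pieces are then classified by a hypercohomology group. That group is computed with a spectral sequence, regular centralisers and relative duality, and a Dolbeault calculation relates the answer back to $p(\Phi)$. We prescribe $p(\Phi)$ first. The extensions that remain are all locally isomorphic, by a one-line formula, so they differ only by a \v{C}ech cocycle. This is Proposition~\ref{glue}, and it replaces all of those steps. It holds unchanged in families, so it also gives the algebraic structure of the strata. We do not need flatness of the Hitchin map.

The other known approach uses the theory of sheaves on the ribbon $X=2S$. Donagi, Ein and Lazarsfeld \cite{DEL} stated the analogous description on a K3 surface. Chen and Kass \cite{CK} treated arbitrary ribbons, starting from Eisenbud and Green's classification of generalized line bundles by blow-ups \cite{EG}, and \cite[Chapter 5]{Br} adds the determinant condition using norm maps of non-reduced curves. Closest to our argument is Dr\'ezet's sequence \cite[\S3.4]{Dr}
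\[
0\to\Ext^1_S(L,M)\to\Ext^1_X(L,M)\to\Hom(LK_S^{-1},M)\to0 .
\]
Hellmann \cite{He} uses a version of it for relative Ext sheaves to construct affine bundles in the Mukai system of genus $2$, and Savarese and Viviani \cite{SV} build on Dr\'ezet's work to stratify sheaves of any rank on a ribbon. Over a point, Proposition~\ref{glue} describes one fibre of the last map in this sequence. It is an elementary case of the deformation theory of modules \cite[IV.3.1]{Il}, and its local model is the module found in \cite{EG,CK}. Our contribution is to show that this case, proved directly, suffices: no blow-ups, Ext sheaves or Picard schemes of ribbons are required. The stability argument and the use of monodromy on $Z_d$ follow ideas of \cite{Br}.

Section~\ref{s1} fixes the classical facts we use, and Section~\ref{s2} contains the gluing argument. Theorem~\ref{A} is proved in Section~\ref{s3}. In Section~\ref{s4} we deduce from it Branco's companion results for $SO^*(4n)$ and $Sp(n,n)$.

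\section{General background}\label{s1}

Varieties are reduced but may be reducible, and $h^{-1}(p^2)$ has its reduced structure. Let $X\subset|K|$ be the curve $p(\lambda)^2=0$ and let $I$ be the ideal sheaf of $S$ in $X$. Then $I^2=0$, and as a sheaf on $S$ we have $I\cong\pi^*K^{-m}\cong K_S^{-1}$. Moreover
\begin{equation}\label{push}
\pi_*\cO_S=\cO_\Sigma\oplus K^{-1}\oplus\dots\oplus K^{1-m}.
\end{equation}
So $S$ is connected, and $p$ is irreducible over the function field of $\Sigma$.

Since $\pi$ is affine, $\pi_*$ identifies coherent sheaves on $X$ with coherent Higgs sheaves satisfying $p(\Phi)^2=0$, and the same holds in families \cite{BNR}. Multiplication by $I$ corresponds to $p(\Phi)$, so the sheaves on $S$ are those with $p(\Phi)=0$. A sheaf $E$ on $S$ is locally free exactly when $\pi_*E$ is. If its rank is $r$, then $\pi_*E$ has rank $mr$, degree $\deg E-rc$ and characteristic polynomial $p^r$. For a line bundle we have $\det\pi_*L=\Nm(L)\otimes\det\pi_*\cO_S$. Hence, if a sheaf $F$ on $X$ is an extension of two line bundles $L$ and $M$ on $S$, then
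\begin{equation}\label{det}
\det\pi_*F=\Nm(LM\pi^*K^{1-m}).
\end{equation}

We use three standard facts about moduli.
\begin{enumerate}
\item[(M1)] The fibre $h^{-1}(p^2)$ parametrizes S-equivalence classes of semi-stable Higgs bundles with trivial determinant and characteristic polynomial $p^2$, and every family of these over a variety induces a morphism to it. It is a good quotient $q:Q\to h^{-1}(p^2)$ of a variety carrying such a family, the orbits being the isomorphism classes \cite{Ni}. As for any good quotient in characteristic zero, $q$ restricts to a categorical quotient $Y\to q(Y)$, with $q(Y)$ locally closed, whenever $Y\subset Q$ is invariant and either closed, or locally closed in the stable locus.
\item[(M2)] Semi-stable bundles of rank $2$ and degree $2c$ on $S$ have a projective coarse moduli space $\cU_S(2,2c)$. Those with a given determinant form an irreducible subvariety of dimension $3(g_S-1)$ \cite{Se}.
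\item[(M3)] For a coherent sheaf on $\Sigma\times Q$, the loci in $Q$ where the Hilbert polynomial is constant are locally closed, and the sheaf becomes flat over each of them \cite[Lecture 8]{Mu1}.
\end{enumerate}

The connectedness statements will come from the following lemma.

\begin{lemma}\label{H1}
The map $\pi_*:H_1(S,\Z)\to H_1(\Sigma,\Z)$ is surjective. Consequently $P$ is connected, of dimension $g_S-g$.
\end{lemma}
\begin{proof}
Otherwise some connected cyclic \'etale cover $\Sigma'\to\Sigma$ of degree greater than one would pull back to a disconnected cover $S'\to S$. But \eqref{push} gives $h^0(\cO_{S'})=\sum_{i=0}^{m-1}h^0(K_{\Sigma'}^{-i})=1$. For the second claim, $\Nm$ is a surjection of complex tori which induces $\pi_*$ on fundamental groups.
\end{proof}

\section{Extensions on the double curve}\label{s2}

Let $B$ be an affine variety, for instance a point. Let $L$ be a line bundle and $D$ a relative effective divisor on $S\times B$. We keep the name $I$ for the ideal of $S\times B$ in $X\times B$. Put $M=I(D)\otimes L$, and let $u:I\otimes L\to M$ be the natural inclusion.

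\begin{defin}
An \textbf{extension of type $(D,L)$} is an exact sequence of $\cO_{X\times B}$-modules
\[
0\to M\to F\to L\to0
\]
in which multiplication by $I$ is given by $u$. That is, writing $\bar v$ for the image of $v$ in $L$,
\begin{equation}\label{rule}
s\,v=u(s\otimes\bar v)\qquad\text{for local sections $s$ of $I$ and $v$ of $F$.}
\end{equation}
An \textbf{equivalence} is an isomorphism inducing the identity on $M$ and on $L$.
\end{defin}

As $L$ is flat over $B$, such extensions can be pulled back along any $B'\to B$.

\begin{prop}\label{glue}
Extensions of type $(D,L)$ exist. The group $H^1(S\times B,I(D))$ acts simply transitively on their equivalence classes, compatibly with change of $B$.
\end{prop}
\begin{proof}
On an affine open set where $L$ has a generator $\ell$, the sheaf
\[
F_\ell=(\cO_{X\times B}\oplus M)\big/\{(s,-u(s\otimes\ell))\mid s\in I\},
\]
with projection $(f,w)\mapsto f\ell$, is an extension of type $(D,L)$. If $F$ is any other, lift $\ell$ to a section $v$ of $F$. By \eqref{rule}, the formula
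\[
(f,w)\mapsto fv+w
\]
defines a map $F_\ell\to F$. It is the identity on $M$ and $L$, so it is an equivalence. The self-equivalences of an extension are the maps $v\mapsto v+\alpha(\bar v)$, where $\alpha$ is a section of $\mathcal{H}om(L,M)=I(D)$. They compose by adding the $\alpha$'s.

Now cover $S\times B$ by such open sets and choose equivalences between the local models on overlaps. The failure of the cocycle condition is a \v{C}ech $2$-cocycle in $I(D)$. Since $S$ is a curve and $B$ is affine, $H^2(S\times B,I(D))=0$, so the choices can be corrected and the models glued. By the first paragraph, every extension is obtained by gluing these same models. Two gluings differ by a $1$-cocycle in $I(D)$, every $1$-cocycle occurs, and the results are equivalent exactly when it is a coboundary. Regluing by a cocycle commutes with pull-back.
\end{proof}

\section{The group $SU^*(2m)$}\label{s3}

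We first find the points of the fibre. By the Cayley--Hamilton theorem, a Higgs bundle with characteristic polynomial $p^2$ is $\pi_*F$ for a sheaf $F$ on $X$.

\begin{prop}\label{points}
Let $(V,\Phi)=\pi_*F$ have degree $0$ and characteristic polynomial $p^2$.
\begin{enumerate}
\item[a)] If $p(\Phi)=0$, then $F$ is a rank $2$ bundle on $S$. Semi-stability and S-equivalence of such Higgs bundles agree with those of the bundles $F$.
\item[b)] We have $p(\Phi)\ne0$ if and only if $F$ is an extension of some type $(D,L)$. The type and the equivalence class are determined by the isomorphism class of $(V,\Phi)$.
\item[c)] In case b), put $d=\deg\pi_*L$. Then $(V,\Phi)$ is stable if $d>0$ and unstable if $d<0$. If $d=0$, it is semi-stable and S-equivalent to $\pi_*(L\oplus M)$.
\end{enumerate}
\end{prop}
\begin{proof}
a) The first claim was noted in Section~\ref{s1}. The $\Phi$-invariant subsheaves of $V$ are the direct images of the subsheaves $E\subset F$, and their slopes satisfy $\mu(\pi_*E)=(\mu(E)-c)/m$. This gives the second claim.

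b) Suppose $p(\Phi)\ne0$. Let $M\subset F$ be the subsheaf killed by $I$, and let $L=F/M$. Both are sheaves on $S$, because $I^2=0$. Their direct images are the kernel and the image of the nilpotent map $p(\Phi)$. These are non-zero and torsion-free, with ranks adding up to $2m$, so $M$ and $L$ are line bundles. Multiplication gives a non-zero map $I\otimes L\to M$. If $D$ is its divisor of zeros, then $F$ is an extension of type $(D,L)$.

Conversely, in an extension of type $(D,L)$ the map $u$ is injective, so $p(\Phi)\neq0$ and $M$ is exactly the subsheaf killed by $I$. Hence $F$ determines the type. An isomorphism between two extensions of the same type preserves $M$, so it acts on $M$ and $L$ by scalars. These are equal by \eqref{rule}, and dividing by their common value gives an equivalence.

c) Since $p$ is irreducible, a proper non-zero invariant subbundle of $V$ has characteristic polynomial $p$. It therefore has rank $m$ and is killed by $p(\Phi)$, so it equals $\pi_*M$. This subbundle has degree $-d$, and the three claims follow.
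\end{proof}

In case c) we have $\deg L=c+d$ and $\deg M=c-d$. Thus $\deg I(D)=-2d$ and $\deg D=\bar d$, which forces $d\le g_S-1$. For $d\ge1$, formula \eqref{det} shows that $\det V$ is trivial exactly when $(D,L)\in Z_d$. In case a), it shows that a semi-stable $F$ gives a trivial determinant exactly when it lies in
\[
N=\{E\in\cU_S(2,2c)\mid\det(E)\,\pi^*K^{1-m}\in P\}.
\]
Let $A_d$ be the set of classes of extensions whose type lies in $Z_d$. We have shown that $h^{-1}(p^2)=N\sqcup\bigsqcup_{d=1}^{g_S-1}A_d$ as sets. Next we check that the identifications are algebraic.

Let $\mathcal D$ and $\mathcal L$ be the pull-backs to $S\times Z_d$ of the universal divisor and of a Poincar\'e bundle. Since $\deg I(D)=-2d<0$, the sheaf $E_d=R^1\mathrm{pr}_{Z_d*}\,I(\mathcal D)$ is a vector bundle of rank $2d+g_S-1$, and its formation commutes with base change. Its fibres are the spaces $H^1(S,K_S^{-1}(D))$.

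\begin{prop}\label{alg}
The subset $A_d\subset h^{-1}(p^2)$ is locally closed and is an affine bundle on $Z_d$ modelled on $E_d$. The map $\pi_*:N\to h^{-1}(p^2)$ is a closed embedding.
\end{prop}
\begin{proof}
For an affine variety $B\to Z_d$, the group in Proposition~\ref{glue} is $H^0(B,E_d|_B)$. Cover $Z_d$ by affine open sets $U_i$ and choose an extension $F_i$ of type $(\mathcal D,\mathcal L)$ over each. The differences $F_i-F_j\in H^0(U_i\cap U_j,E_d)$ form a cocycle, which defines an affine bundle $A'_d\to Z_d$ modelled on $E_d$. By construction, the lifts to $A'_d$ of a map $B\to U_i$ are the classes of extensions over $B$. Taking $B=A'_d|_{U_i}$ gives families of Higgs bundles, and hence an injective morphism $\iota:A'_d\to h^{-1}(p^2)$ with image $A_d$.

To invert $\iota$, take the family $(V,\Phi)=\pi_*F$ over $Q$ from (M1), and let $C$ be the cokernel of $p(\Phi):V\to V\otimes K^m$. At a point of $Q$ the image of $p(\Phi)$ is either zero or isomorphic to $\pi_*L$. So $Q_d=q^{-1}(A_d)$ is one of the loci where $C$ has constant Hilbert polynomial. By (M3) it is locally closed, and $C$ is flat over it.

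Over $Q_d$, the image and kernel of $p(\Phi)$ are therefore flat and commute with restriction to fibres. The construction in Proposition~\ref{points}\,b) then gives line bundles $L$ and $M$ on $S\times Q_d$ and a map $I\otimes L\to M$ which is non-zero on every fibre. Its zeros form a relative divisor $D$, and $(D,L)$ defines a morphism $Q_d\to Z_d$. Locally on $Q_d$ the bundle $L$ is the pull-back of $\mathcal L$, and $F$ lifts this morphism to $A'_d$. Thus $\iota^{-1}\circ q$ is a morphism on $Q_d$. By (M1), $A_d$ is locally closed and $\iota^{-1}$ is a morphism.

Similarly, $\pi_*:N\to h^{-1}(p^2)$ is a morphism because direct images can be taken in families. On the closed subvariety $Q_N\subset Q$ where $p(\Phi)=0$, the sheaf $F$ is a family of semi-stable rank $2$ bundles on $S$. It defines an invariant morphism $Q_N\to N$, which descends to the inverse of $\pi_*$ on the closed set $q(Q_N)$.
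\end{proof}

\begin{lemma}\label{Z}
The third assertion of Theorem~\ref{A} holds. In particular, $Z_d$ is smooth of dimension $\bar d+g_S-g$.
\end{lemma}
\begin{proof}
Let $Y_d$ be the space of pairs $(D,\Lambda)$, where $D\in S^{(\bar d)}$ and $\Lambda$ is a square root of the line bundle $K^{m(2m-1)}(-\pi_*D)$ on $\Sigma$. It is an \'etale cover of $S^{(\bar d)}$ of degree $2^{2g}$. The condition defining $Z_d$ says that $(D,\Nm L)\in Y_d$, so $Z_d$ is a principal $P$-bundle on $Y_d$. As $P$ is connected, it remains to count the components of $Y_d$.

If $\bar d=0$, then $Y_d$ consists of $2^{2g}$ points. If $\bar d>0$, move one point of $D$ around a loop $\gamma$ in $S$. This translates $\Lambda$ by the class of $\pi_*\gamma$ in $H_1(\Sigma,\Z/2)=\Pic^0(\Sigma)[2]$. By Lemma~\ref{H1} every class occurs, so $Y_d$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The first three assertions have been proved. They show that $A_d$ is smooth, with as many connected components as $Z_d$, and that
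\[
\dim A_d=(\bar d+g_S-g)+(2d+g_S-1)=3(g_S-1)+g_S-g=(4m^2-1)(g-1).
\]
Let $N_0\subset N$ consist of the bundles with determinant $\pi^*K^{m-1}$. The fibre of the tensor product map $N_0\times P\to N$ over $E$ is the set of square roots in $P$ of $\det(E)\,\pi^*K^{1-m}$. This set is finite and non-empty, because $P$ is an abelian variety. By (M2), $N$ is therefore irreducible, also of dimension $3(g_S-1)+g_S-g$.

So the fibre is a finite disjoint union of irreducible locally closed sets of the same dimension. Each is open in its closure, so the closures are distinct. Having equal dimension, none contains another. They are therefore the irreducible components.
\end{proof}

\begin{ex}
If $m=1$, then $S=\Sigma$, and each type has a preferred extension, namely $V=M\oplus L$ with $\Phi=\left(\begin{smallmatrix}0&u\\0&0\end{smallmatrix}\right)$. So $A_d$ is a vector bundle, and we recover the description of the rank $2$ nilpotent cone that goes back to Hitchin \cite{Hi1}.
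\end{ex}

\section{Other cases}\label{s4}

Suppose now that $m=2n$ and that $p$ is even. The involution $\sigma(\lambda)=-\lambda$ acts on $X$ and $S$. Write $\rho:S\to\bar S$ for the quotient and $\pi=\bar\pi\circ\rho$. The fixed points of $\sigma$ on $S$ form the divisor $R$ of $\lambda$, which is reduced because $S$ is smooth. It has degree $2m(g-1)$, so $2(g_{\bar S}-1)=c$. Since $\rho$ is ramified, $\rho^*$ is injective on Picard groups and $P_\rho=\ker\Nm_\rho$ is connected, of dimension $g_S-g_{\bar S}$ \cite{Mu2}.

For $\eps=\pm1$, let $H^\eps\subset h^{-1}(p^2)$ consist of the polystable Higgs bundles that admit a non-degenerate form $b$ with $b(w,v)=\eps\,b(v,w)$ for which $\Phi$ is skew-adjoint. As in \cite[Chapter 4]{Br}, we regard the fibres for $SO(4n,\C)$ and $Sp(4n,\C)$ as the subvarieties $H^+$ and $H^-$. (For $SO(4n,\C)$, the value of the Pfaffian of $\Phi$ fixes the orientation.) These are the fibres containing Higgs bundles for $SO^*(4n)$ and $Sp(n,n)$.

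Put $k_+=2(g_{\bar S}-1)$ and $k_-=g_S-1$. For an effective divisor $\bar D$ on $\bar S$, put $D^+=\rho^*\bar D+R$ and $D^-=\rho^*\bar D$. Finally, let
\[
Z_d^\eps=\{(\bar D,L)\in\bar S^{(k_\eps-d)}\times\Pic^{c+d}(S)\mid L\,\sigma^*L\,(D^\eps)\cong\pi^*K^{2m-1}\}.
\]

\begin{mainthm}[Branco]\label{B}
We have $H^\eps=N^\eps\sqcup\bigsqcup_{d=1}^{k_\eps}A_d^\eps$, with the following properties.
\begin{itemize}
\item $N^\eps$ consists of the polystable $E\in\cU_S(2,2c)$ admitting an isomorphism $\psi:\sigma^*E\to E^*\otimes\pi^*K^{m-1}$ with ${}^t(\sigma^*\psi)=-\eps\psi$. The space $N^-$ is connected and $N^+$ has two connected components.
\item $A_d^\eps$ is an affine bundle on $Z_d^\eps$, modelled on a vector bundle with fibres $H^1(\bar S,\bar\pi^*K^{\eps-m}(\bar D))$.
\item $Z_d^\eps$ is a principal $P_\rho$-bundle on $\bar S^{(k_\eps-d)}$.
\item The connected components of the strata are irreducible of dimension $m(2m-\eps)(g-1)$. Their closures are the irreducible components of $H^\eps$.
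\end{itemize}
\end{mainthm}

The statements in \cite{Br} print the fibre in the second item as $H^1(\bar S,K_{\bar S}(-\bar D))$. The exact sequences and dimension counts there use the groups above. We take fixed points of the involution $\tau(V,\Phi)=(V^*,-{}^t\Phi)$, a device familiar from relative Prym varieties (see e.g.\ \cite{ASF}). The treatment of $N^\eps$ largely follows \cite{HS,Br}; its stable locus was studied in every rank by Zelaci \cite{Ze}.

\begin{proof}
For a bundle $E$ on $S$, the duality pairing $\tr_{S/\Sigma}(\langle\cdot,\cdot\rangle/p'(\lambda))$ gives
\begin{equation}\label{dual}
\tau(\pi_*E)=\pi_*(\sigma^*E^*\otimes\pi^*K^{m-1}).
\end{equation}

\emph{Fixed points in $A_d$.} We have $p(-{}^t\Phi)={}^tp(\Phi)$. So by \eqref{dual}, $\tau$ sends an extension of type $(D,L)$ to one of type $(\sigma D,\ \sigma^*(L(D))^{-1}\pi^*K^{2m-1})$. The fixed locus of this involution of $Z_d$ is
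\[
Z_d^\tau=\{(D,L)\mid \sigma D=D,\ \ L\,\sigma^*L\,(D)\cong\pi^*K^{2m-1}\}.
\]
Taking norms shows that these equations already imply $(D,L)\in Z_d$.

Compute cocycles on a cover pulled back from $\Sigma$. By \eqref{rule}, the self-equivalence given by a section $\alpha$ of $I(D)$ is, away from $D$, multiplication by $1+\alpha$. Its inverse transpose acts on the dual extension as $1-\sigma^*\alpha$. Hence $\tau$ is affine on the fibres of $A_d\to Z_d$, with linear part $-\sigma^*$. Over $Z_d^\tau$, averaging a local section with its image gives a fixed section. So the fixed locus $A_d^\tau$ is an affine bundle on $Z_d^\tau$, modelled on the anti-invariant part of $E_d$.

\emph{The sign.} A point of $A_d^\tau$ is stable, so it carries a form $b$, unique up to scale and hence of a definite sign $\eps$. The only proper non-zero invariant subbundle, $\pi_*M$, equals its orthogonal complement. Thus $b$ pairs it perfectly with $\pi_*L$. It follows that
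\[
b(p(\Phi)\,\cdot,\cdot)\qquad\text{and}\qquad b(\Phi\,p(\Phi)\,\cdot,\cdot)
\]
descend to forms on $\pi_*L$ whose determinants have divisors $\pi_*D$ and $\pi_*(D+R)$. The first is skew if $\eps=-1$ and the second is skew if $\eps=1$. The determinant of a skew form is a square, so the corresponding divisor has even multiplicities.

Now $D$ is $\sigma$-invariant, and each fibre of $\pi$ contains at most one point of $R$. So $D$ has even multiplicity at every point of $R$ if $\eps=-1$, and odd multiplicity if $\eps=1$. That is, $D=D^\eps$ for an effective divisor $\bar D$, whose degree is $k_\eps-d$. The two cases are exclusive. Therefore $Z_d^\tau=Z_d^+\sqcup Z_d^-$, and $A_d^\eps=A_d\cap H^\eps$ is the part of $A_d^\tau$ over $Z_d^\eps$.

The anti-invariant part of $\rho_*I(D^\eps)$ is $\lambda^{-\eps}\cdot\bar\pi^*K^{\eps-m}(\bar D)$, which proves the second assertion. Since $L\,\sigma^*L=\rho^*\Nm_\rho L$ and $\cO(R)=\pi^*K$, the equation of $Z_d^\eps$ just prescribes $\Nm_\rho L$. This proves the third. By Riemann--Roch,
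\begin{align*}
\dim A_d^\eps&=\deg\bar D+(g_S-g_{\bar S})+\big(m(m-\eps)(g-1)-\deg\bar D+g_{\bar S}-1\big)\\
&=m(2m-\eps)(g-1).
\end{align*}

\emph{The stratum $N^\eps=N\cap H^\eps$.} By \eqref{dual}, forms $b$ on $\pi_*E$ correspond to isomorphisms $\psi$, and the sign is reversed because $p'$ is odd. The determinant of $\psi$ shows that $\det(E)\,\pi^*K^{1-m}\in P_\rho\subset P$. This gives the stated description. Tensoring by $P_\rho$ preserves $N^\eps$, so as before $(N^\eps\cap N_0)\times P_\rho\to N^\eps$ is surjective with finite fibres.

For $E\in N_0$, write $\psi(v,w)=\varphi(v)\wedge w$ with $\varphi:\sigma^*E\to E$. The symmetry of $\psi$ becomes $\varphi\circ\sigma^*\varphi=\eps\det\varphi$. After rescaling, this says that $\varphi$ is a lift of $\sigma$ to an involution of $E$ with determinant $\eps$. Such bundles correspond to parabolic bundles on $\bar S$. Those of a given local type form an irreducible closed subvariety of $N_0$ of dimension $3(g_{\bar S}-1)+r$, where $r$ is the number of points of $R$ at which $\varphi$ is not scalar (\cite{MS,Se}; see also \cite[\S3.1]{Ze}). For $\eps=-1$ there is one type, with $r=2m(g-1)$, so $N^-$ is irreducible. For $\eps=1$ we have $r=0$. In both cases, adding $\dim P_\rho$ gives $m(2m-\eps)(g-1)$.

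When $\eps=1$, a bundle with such a lift descends to $\bar S$ after twisting by the points where $\varphi=-1$. So every element of $N^+$ has the form $\rho^*\bar E\otimes U$, with $\bar E$ polystable and $\det\bar E\otimes\Nm_\rho U\cong\bar\pi^*K^{m-1}$. Conversely, the wedge product of $\bar E$ gives every such bundle a suitable $\psi$. We may take $\det\bar E$ to be a fixed line bundle of degree $0$ or $1$. Hence $N^+$ is the union of the images of two irreducible projective varieties.

These images are disjoint. An isomorphism $\rho^*\bar E\otimes U\cong\rho^*\bar E'\otimes U'$ gives an isomorphism of algebra bundles $\rho^*\End\bar E\cong\rho^*\End\bar E'$. Its anti-invariant part is a map $\End\bar E\to\End\bar E'\otimes\bar\pi^*K^{-1}$, which vanishes by semi-stability. So the isomorphism descends, $\bar E'$ is a twist of $\bar E$, and their degrees have the same parity.

The last assertion now follows as in Theorem~\ref{A}.
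\end{proof}

\begin{thebibliography}{BNR}
\bibitem[ASF]{ASF} E.~Arbarello, G.~Sacc\`a and A.~Ferretti, \emph{Relative Prym varieties associated to the double cover of an Enriques surface}, arXiv:1211.4268.
\bibitem[BNR]{BNR} A.~Beauville, M.~S.~Narasimhan and S.~Ramanan, \emph{Spectral curves and the generalised theta divisor}, J. Reine Angew. Math. 398 (1989), 169--179.
\bibitem[Br]{Br} L.~C.~Branco, \emph{Higgs bundles, Lagrangians and mirror symmetry}, D.Phil. thesis, University of Oxford, 2017, arXiv:1803.01611.
\bibitem[CK]{CK} D.~Chen and J.~L.~Kass, \emph{Moduli of generalized line bundles on a ribbon}, arXiv:1106.5441.
\bibitem[DEL]{DEL} R.~Donagi, L.~Ein and R.~Lazarsfeld, \emph{A non-linear deformation of the Hitchin dynamical system}, arXiv:alg-geom/9504017.
\bibitem[Dr]{Dr} J.-M.~Dr\'ezet, \emph{Faisceaux sans torsion et faisceaux quasi localement libres sur les courbes multiples primitives}, arXiv:0805.4001.
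\bibitem[EG]{EG} D.~Eisenbud and M.~Green, \emph{Clifford indices of ribbons}, Trans. Amer. Math. Soc. 347 (1995), 757--765.
\bibitem[He]{He} I.~Hellmann, \emph{The nilpotent cone in the Mukai system for rank 2 and genus 2}, arXiv:1910.13127.
\bibitem[Hi1]{Hi1} N.~J.~Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. 55 (1987), 59--126.
\bibitem[Hi2]{Hi2} N.~J.~Hitchin, \emph{Stable bundles and integrable systems}, Duke Math. J. 54 (1987), 91--114.
\bibitem[HS]{HS} N.~J.~Hitchin and L.~P.~Schaposnik, \emph{Nonabelianization of Higgs bundles}, J. Differential Geom. 97 (2014), 79--89.
\bibitem[Il]{Il} L.~Illusie, \emph{Complexe cotangent et d\'eformations I}, Lecture Notes in Math. 239, Springer, 1971.
\bibitem[MS]{MS} V.~B.~Mehta and C.~S.~Seshadri, \emph{Moduli of vector bundles on curves with parabolic structures}, Math. Ann. 248 (1980), 205--239.
\bibitem[Mu1]{Mu1} D.~Mumford, \emph{Lectures on curves on an algebraic surface}, Ann. of Math. Studies 59, Princeton University Press, 1966.
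\bibitem[Mu2]{Mu2} D.~Mumford, \emph{Prym varieties I}, in Contributions to Analysis, Academic Press, 1974, 325--350.
\bibitem[Ni]{Ni} N.~Nitsure, \emph{Moduli space of semistable pairs on a curve}, Proc. London Math. Soc. 62 (1991), 275--300.
\bibitem[SV]{SV} M.~Savarese and F.~Viviani, \emph{Moduli of sheaves on ribbons}, arXiv:2502.01412.
\bibitem[Se]{Se} C.~S.~Seshadri, \emph{Fibr\'es vectoriels sur les courbes alg\'ebriques}, Ast\'erisque 96, 1982.
\bibitem[Ze]{Ze} H.~Zelaci, \emph{Hitchin systems for invariant and anti-invariant vector bundles}, arXiv:1612.06910.
\end{thebibliography}

\end{document}
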